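# Random Field Theory Is Conservative for t, F and Conjunction Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thresholds for statistical images are routinely computed from the expected Euler characteristic of an excursion set. In more than one dimension this is only an approximation to the false positive probability, and because excursion sets can have holes, the sign of its error is not evident. We prove that, in dimensions up to three, it is an upper bound for $t$, $F$ and $\chi^2$ fields, for conjunctions of independent $t$ fields, and for conjunctions of Gaussian fields with an arbitrary between-condition correlation matrix. There is no remainder term. For a single field, the bound holds at every level above the largest zero of the top Euler characteristic density, and this level cannot be lowered. We assume a separable autocorrelation, such as that produced by Gaussian smoothing, and a search region formed from boxes with a common point, such as a voxelised ellipsoid. Finite-sample confidence regions for combinations of excursion sets follow. The proof replaces probability by a minimum-cut capacity on Gaussian space.

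*Keywords: Excursion Sets, Euler Characteristic, Conjunction Inference, Familywise Error*

## 1 Introduction

Images of the brain, the atmosphere and the sky are commonly summarised by thresholding. To interpret the result, one must answer the question "Could noise alone have pushed the statistic above this level somewhere?". With several study conditions, the question becomes "Could noise have pushed *all* of the statistics above this level *at the same place*?".

Probabilities of this kind calibrate the confidence regions of Sommerfeld et al. (2018), and their extension to conjunctions and disjunctions by Maullin-Sapey et al. (2022). Those works estimate the probability by a bootstrap, and their guarantees are asymptotic in the sample size. The standard closed-form alternative is random field theory, which uses
$$\mathbb P\Big[\sup_{s\in S}T(s)>u\Big]\approx\sum_{j=0}^3\mathcal L_j(S)\,\rho_j(u).\tag{1}$$
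The right side is the expected Euler characteristic (EC) of the excursion set. Worsley (1994) derived it for $t$, $F$ and $\chi^2$ fields, and Worsley and Friston (2000) for conjunctions. It underlies voxelwise inference in neuroimaging (Worsley et al., 1996; Davenport et al., 2023).

A valid test requires "$\le$" in (1). On an interval this is immediate, since the EC counts components. This fact lies behind Rice's bound, the inequality of Naiman (1986) and the conjunction bound of Pham (2019a). In higher dimensions a non-empty set can have zero or negative EC, and the argument fails.

For scalar Gaussian fields, Taylor et al. (2005) showed that the relative error in (1) is exponentially small as $u\to\infty$. Upper bounds at finite levels were obtained by Mercadier (2006), Azaïs and Wschebor (2008) and Azaïs and Pham (2014). These concern scalar Gaussian fields, and exceed the expected EC by terms that depend on fourth spectral moments. For conjunctions in several dimensions, Pham (2019b) gave high-level asymptotics. We know of no published result showing that (1) itself is an upper bound for a $t$, $F$ or conjunction field in two or three dimensions.

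Each of these statistics exceeds its threshold exactly when a vector $Z(s)$ of independent Gaussian fields lies in a fixed target set $D$. Our goal is therefore the inequality
$$\mathbb P\big[Z(s)\in D\text{ for some }s\in S\big]\le \mathrm{EC}(S,D),\tag{2}$$
where $\mathrm{EC}(S,D)$ is the Gaussian kinematic formula of Taylor (2006). We prove (2) under a local curvature condition on $D$, and verify that condition for the standard statistics.

Section 2 gives the assumptions and results, Section 3 applies them to the linear model, and Section 4 discusses their scope. The theorems are proved in the Supplementary Theory, which follows Section 4.

## 2 Euler Characteristic Bounds for Excursion Sets and Their Combinations

### 2.1 Notation

Let $\gamma$ denote standard Gaussian measure and $\phi$ its density. Write $c_0=(2\pi)^{-1/2}$ and $x^\pm=\max(\pm x,0)$. For $D\subseteq\mathbb R^k$, the Gaussian Minkowski functionals $\mathcal M_j(D)$ are defined by
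$$\gamma\{z:\operatorname{dist}(z,D)\le\epsilon\}=\sum_{j=0}^3\mathcal M_j(D)\frac{\epsilon^j}{j!}+o(\epsilon^3),\qquad\epsilon\downarrow0 .$$
With $\mathcal L_j(S)$ the Lipschitz–Killing curvatures of $S$, put
$$\mathrm{EC}(S,D)=\sum_{j=0}^3c_0^{\,j}\,\mathcal L_j(S)\,\mathcal M_j(D).$$
For suitably regular fields whose partial derivatives have unit variance, this is the expected EC of $\{s\in S:Z(s)\in D\}$ (Taylor, 2006; Adler and Taylor, 2007). The densities in (1) are $\rho_j(u)=c_0^{\,j}\mathcal M_j(D)$ for the corresponding target.

### 2.2 Assumptions

**Assumption 1.** The $k$ components of $Z$ are independent centred Gaussian fields on $\mathbb R^3$ with continuous paths and common covariance
$$r(s-s')=r_1(s_1-s_1')\,r_2(s_2-s_2')\,r_3(s_3-s_3'),$$
where $r_j(0)=1$ and $1-r_j(h)\le h^2/2$.

*Remark.* The last condition holds when each axis is scaled so that $-r_j''(0)=1$. White noise smoothed by a smooth product kernel is covered. In particular, so is the usual imaging model $r(s)=e^{-|s|^2/2}$.

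**Assumption 2.** $S$ is a finite union of compact axis-parallel boxes, possibly degenerate, each containing the origin.

*Remark.* Examples are rectangles, boxes and voxelised axis-aligned ellipsoids. Here $\mathcal L_0=1$, and $\mathcal L_j$ is the total $j$-dimensional volume of the sections of $S$ by the $j$-dimensional coordinate subspaces. This is true for one box, and extends by inclusion–exclusion.

We describe the target by the sublevel sets of a 1-Lipschitz function $g:\mathbb R^k\to[0,\infty)$. Fix an interval $J=(0,\epsilon_0)$ and an open set $U$ of full measure in $\{g\in J\}$. Put $\Psi(\epsilon)=\gamma\{g\le\epsilon\}$.

**Assumption 3.**

(a) On $U$, $g$ is $C^2$ and $|\nabla g|=1$. From each point of $\{g\in J\}$, $g$ decreases at a positive linear rate in some direction. The function $\Psi$ is $C^3$ on $J$.

(b) For $z\in U$ and all $y$,
$$|g(z+y)-g(z)-\langle\nabla g(z),y\rangle|\le\Lambda(z)|y|^2,$$
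where $\Lambda(z)(1+|z|^2)$ is $\gamma$-integrable over $\{g\in J'\}$ for each compact $J'\subset J$.

The Gaussian mean curvature of the level sets of $g$ is
$$H(z)=\Delta g(z)-\langle z,\nabla g(z)\rangle .$$

**Assumption 4.** There is a $C^1$ map $V:U\to\mathbb R^k$ with the following properties, where $z\in U$, $0\le\lambda<\epsilon_0-g(z)$ and $z_\lambda=z+\lambda V(z)$.

(a) The map $z\mapsto z_\lambda$ is injective, $z_\lambda\in U$, $g(z_\lambda)=g(z)+\lambda$ and $\nabla g(z_\lambda)=\nabla g(z)$.

(b) $g(y+aV(z))\le g(y)+|a|$ for all $y\in\mathbb R^k$ and $a\in\mathbb R$.

(c) $H>0$ on $U$. With $\theta(\lambda)=\phi(z_\lambda)\,|\det(I+\lambda\nabla V(z))|$, both $\theta(\lambda)$ and $\theta(\lambda)H(z_\lambda)$ are non-decreasing in $\lambda$.

*Remark.* Part (c) is a pointwise form of $\mathcal M_2>0$ and $\mathcal M_3\ge0$. The obvious choice $V=\nabla g$ fails for $t$ and $F$ fields at every threshold. An oblique choice succeeds whenever the threshold is above the largest zero of $\rho_3$.

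### 2.3 Theory

Our central result is the following.

**Theorem 2.1.** *Under Assumptions 1–4, for every $\epsilon\in J$,*
$$\mathbb P\Big[\min_{s\in S}g(Z(s))\le\epsilon\Big]\le\sum_{j=0}^3c_0^{\,j}\,\mathcal L_j(S)\,\Psi^{(j)}(\epsilon).$$

To apply it, write $Z=(X,Y)$ with $X\in\mathbb R^q$ and $Y\in\mathbb R^\nu$, where $\nu\ge3$. The table lists the standard statistics and the largest zero $u_*$ of their density $\rho_3$ (Worsley, 1994). Inequalities for ratios are read after clearing denominators.

| Field | $T$ | $u_*$ |
|---|---|---|
| $t_\nu$ (with $q=1$) | $\sqrt\nu\,X/\lvert Y\rvert$ | $\sqrt{\nu/(\nu-1)}$ |
| $F_{q,\nu}$ | $\nu\lvert X\rvert^2/(q\lvert Y\rvert^2)$ | $\nu/q$ times the larger root of $P_{q,\nu}$ |
| $\chi^2_k$ | $\lvert Z\rvert^2$ | larger root of $u^2-(2k-1)u+(k-1)(k-2)$ |

Here
$$P_{q,\nu}(v)=(\nu-1)(\nu-2)v^2-(2\nu q-\nu-q-1)v+(q-1)(q-2).$$

**Theorem 2.2.** *Under Assumptions 1 and 2, for each field in the table and every $u>u_*$,*
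$$\mathbb P\Big[\sup_{s\in S}T(s)>u\Big]\le\sum_{j=0}^3\mathcal L_j(S)\,\rho_j(u).$$
*The statement is false if $u_*$ is replaced by any smaller number.*

For $t$ fields $u_*<1.23$, so all thresholds used in practice are covered.

**Theorem 2.3.** *Under Assumptions 1 and 2, inequality (2) holds for each of the following targets.*

*(a) Gaussian conjunctions:*
$$D=\{z:\langle a_i,z\rangle>u_i,\ i=1,\dots,M\},$$
*where the $a_i$ are arbitrary unit vectors and every $u_i>1$.*

*(b) Conjunctions of $M$ independent $t_\nu$ fields:*
$$D=\{(X_i,Y_i)_{i\le M}:\sqrt\nu\,X_i>u|Y_i|\text{ for all }i\},$$
*where $\nu\ge3$ and $u>\sqrt{\nu/(\nu-1)}$.*

In (a), the between-condition correlation matrix $(\langle a_i,a_j\rangle)$ is unrestricted and may be singular. Part (b) shows that the Worsley–Friston conjunction $p$-value is conservative.

**Example 2.1.** Observed autocorrelations often have heavier tails than the Gaussian shape (Eklund et al., 2016). Consider a mixture
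$$\tilde r(s)=\int e^{-\lambda|s|^2/2}\,\pi(d\lambda),$$
where the probability measure $\pi$ has mean one. This class contains the suitably scaled Cauchy and differentiable Matérn covariances. It is not separable in general, but Jensen's inequality gives $\tilde r(s)\ge e^{-|s|^2/2}$. The next result therefore applies.

**Corollary 2.1.** *In Assumption 1, replace $r$ by any correlation function $\tilde r(s,s')\ge r(s-s')$, stationary or not. Theorem 2.3(a) remains true if all $\langle a_i,a_j\rangle\ge0$. Theorem 2.3(b), including the case $M=1$, remains true if $u^2\le\nu$.*

## 3 Spatial Inference for the Linear Model

For conditions $i=1,\dots,M$, suppose that $n$ images follow the model
$$Y^i(s)=X^i\beta^i(s)+\sigma^i(s)Z^i(s).$$
Here $X^i$ is an $n\times p$ design of full rank, $\nu=n-p\ge3$, and each $Z^i$ satisfies Assumption 1 with $k=n$ and the same $r$. The region $S$ satisfies Assumption 2. The functions $\beta^i$ and $\sigma^i>0$ are arbitrary.

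Let $\mu^i(s)$ be a contrast of $\beta^i(s)$, with least squares estimate $\hat\mu^i(s)$ and estimated standard error $\widehat{\rm se}{}^i(s)$. For $u>\sqrt{\nu/(\nu-1)}$, define the following subsets of $S$:
$$\mathcal A_c^i=\{\mu^i\ge c\},\qquad\hat{\mathcal A}_c^{\pm,i}=\{\hat\mu^i\ge c\pm u\,\widehat{\rm se}{}^i\}.$$
Write $\mathrm{EC}_M(u)$ for the bound in Theorem 2.3(b).

**Corollary 3.1.** *(a) Under any dependence between conditions, with probability at least $1-2M\,\mathrm{EC}_1(u)$,*
$$\bigcap_i\hat{\mathcal A}_c^{+,i}\subseteq\bigcap_i\mathcal A_c^i\subseteq\bigcap_i\hat{\mathcal A}_c^{-,i}\quad\text{for all }c,$$
*and the same inclusions hold for unions.*

*(b) If the conditions are independent, then with probability at least $1-\mathrm{EC}_M(u)$,*
$$\bigcap_i\hat{\mathcal A}_c^{+,i}\subseteq\bigcup_i\mathcal A_c^i\quad\text{for all }c.$$

*Proof.* An orthogonal change of the components of $Z^i$ shows that $T^i=(\hat\mu^i-\mu^i)/\widehat{\rm se}{}^i$ is a $t_\nu$ field. The inclusions in (a) can fail only if one of the $2M$ fields $\pm T^i$ exceeds $u$. The inclusion in (b) can fail only if all the $T^i$ exceed $u$ at a common point. Apply Theorem 2.3(b). ∎

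## 4 Conclusion and Discussion

Under the standard smoothness model, and on the regions of Assumption 2, the random field theory $p$-values for $t$, $F$, $\chi^2$ and conjunction images are valid as they stand. Neither a large sample nor a high threshold is needed, and the bound is uniform over all separable covariances of the given smoothness.

Several restrictions remain. The proof treats the three coordinates by three different arguments, and gives nothing in dimension four. A general mask must be enclosed in, or divided into, translates of regions satisfying Assumption 2. The smoothness must be known or bounded, and conjunctions of *correlated* $t$ fields are not covered by Theorem 2.3. Finally, Corollary 3.1 calibrates over all of $S$. Its regions are therefore generally wider than the asymptotic regions of Maullin-Sapey et al. (2022), which calibrate over a boundary.

## Supplementary Theory

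Sweeping a search region through a length $L$ multiplies the bound by the operator $1+c_0L\,\partial_\epsilon$, as in the record method (Mercadier, 2006; Azaïs and Pham, 2014). This cannot simply be repeated, because an inequality cannot be differentiated. We absorb the third coordinate into a capacity, sweep the second, and show that the inequality from the first coordinate can be differentiated once.

The capacity is a Gaussian, non-local analogue of the minimising hull of Huisken and Ilmanen (2001). Its energy is the semigroup approximation to perimeter used by Ledoux (1994) and Esedoḡlu and Otto (2015). We also use the lattice comparison argument of Topkis (1978) and the quadratic barrier familiar from obstacle problems (Caffarelli, 1998).

Throughout, $\zeta,\varphi\in C_c^\infty(J)$ and $\varphi\ge0$.

### S1 Reduction to a Finite-Dimensional Problem

The heights of the horizontal faces of the boxes cut the range of $s_3$ into *layers*. These are $I_0=\{0\}$ and half-open intervals $I_\ell$, each open at the end nearer to $0$. The horizontal section of $S$ is a fixed set $S_\ell$ throughout layer $\ell$. For $\ell\ne0$, the *parent* $p(\ell)$ is the next layer towards $0$. Assumption 2 gives $S_\ell\subseteq S_{p(\ell)}$.

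Fix finite grids in the first two coordinates, containing $0$ and the endpoints of their ranges. On the $j$th grid, represent $r_j$ by inner products of unit vectors. Subdivision and the spherical triangle inequality give $\arccos r_j(h)\le|h|$. We may therefore interpolate these vectors by a piecewise smooth unit-speed curve $\psi_j$ on a sphere, parametrised by the $j$th coordinate. To use up spare length, the curve overshoots and returns along a great circle.

Identify $\mathbb R^N$ with the linear maps from the tensor product of the two ambient spaces to $\mathbb R^k$. Put $\Pi_{s,t}z=z(\psi_1(s)\otimes\psi_2(t))$, so that
$$\Pi_{s,t}\Pi_{s',t'}^\top=\langle\psi_1(s),\psi_1(s')\rangle\,\langle\psi_2(t),\psi_2(t')\rangle\,I_k.\tag{3}$$
Let $\Xi(x)\in\mathbb R^N$ be centred Gaussian with covariance $r_3(x-x')I_N$. For $s,t$ in the grids, the fields $\Pi_{s,t}\Xi(x)$ and $Z(s,t,x)$ have the same law.

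Fix a small $\delta>0$, and let $n_\ell$ be the number of points of $\delta\mathbb Z$ in $I_\ell$. With $\eta$ standard Gaussian, write
$$z'=z\cos\delta+\eta\sin\delta,\qquad Qe(z)=\mathbb E\,e(z').$$
A *family* is a list $A=(A_\ell)$ of Borel subsets of $\mathbb R^N$ with $A_\ell\subseteq A_{p(\ell)}$. Define
$$\mathcal E(e)=\int e_0\,d\gamma+\sum_{\ell\ne0}n_\ell\int e_\ell\,(1-Qe_\ell)\,d\gamma,$$
$$\mathcal C(A)=\min\{\mathcal E(e):1_{A_\ell}\le e_\ell\le e_{p(\ell)}\text{ for all }\ell\},$$
with the convention $e_{p(0)}=1$. The minimum exists because the constraint set is weakly compact in $L^2(\gamma)$ and $Q$ is a compact operator.

For any family $E\supseteq A$,
$$\mathbb P\big[\Xi(x)\in A_\ell\text{ for some }\ell\text{ and some }x\in I_\ell\cap\delta\mathbb Z\big]\le\mathcal E(1_E).\tag{4}$$
This is the tree bound of Hunter (1976). Suppose the event occurs and $\Xi(0)\notin E_0$. Take a grid point $x\in I_\ell$ nearest to $0$ with $\Xi(x)\in E_\ell$. At its inner neighbour, $\Xi\notin E_\ell$. For fixed $x$, these two events together have probability at most $\int1_{E_\ell}(1-Q1_{E_\ell})\,d\gamma$. Indeed, $r_3(\delta)\ge\cos\delta$, and the Hermite expansion shows that this probability decreases as the correlation increases in $[0,1]$.

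### S2 The Capacity

Given $e$ and $A$, define
$$d_0=1,\qquad d_\ell=n_\ell(1-2Qe_\ell)\quad(\ell\ne0),\qquad m_\ell=d_\ell-\sum_{j:\,p(j)=\ell}m_j^-,$$
$$E_\ell=A_\ell\cup\big(E_{p(\ell)}\cap\{m_\ell\le0\}\big),\qquad E_{p(0)}=\mathbb R^N.\tag{5}$$
The $m_\ell$ are bounded continuous functions of $z$, and are non-decreasing in each $d_j$.

**Lemma S1.** *Each family $A$ has a largest minimiser $e^A$. The associated $m^A$ and $E^A$ satisfy the following.*

*(a) $e^A\le1_{E^A}$ almost everywhere, and $\mathcal C(A)=\mathcal E(1_{E^A})$.*

*(b) For every family $B$,*
$$\mathcal C(B)\le\mathcal C(A)+\sum_\ell\int(1_{B_\ell}-1_{A_\ell})(m_\ell^A)^+\,d\gamma.$$

*(c) If $A+ah\subseteq B$ for all $a\in[0,1]$, then $m^B(z+h)\le m^A(z)$ for all $z$, and $E^A+h\subseteq E^B$.*

*Proof.* Since $Q$ is positive semidefinite, $\mathcal E$ is concave. Its gradient at $e$ is $d$, so
$$\mathcal E(\tilde e)\le\mathcal E(e)+\sum_\ell\int d_\ell(\tilde e_\ell-e_\ell)\,d\gamma.\tag{6}$$
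By first-order optimality, a minimiser $e$ also minimises $\sum_\ell d_\ell(z)e_\ell(z)$ under the constraints, for almost every $z$, with $d$ held fixed. For numbers $x_\ell$, with $x_{p(0)}=1$,
$$\sum_\ell d_\ell x_\ell=\sum_\ell m_\ell^+x_\ell+\sum_\ell m_\ell^-(x_{p(\ell)}-x_\ell)-m_0^-.$$
The constrained minimum is thus $\sum_\ell m_\ell^+1_{A_\ell}-m_0^-$, and $1_E$ attains it. Moreover,
$$1_{E^\circ}\le e\le1_E\quad\text{almost everywhere},\tag{7}$$
where $E^\circ$ is defined by (5) with $m_\ell<0$. Taking $\tilde e=1_E$ in (6) proves (a). For (b), take $\tilde e$ to be the indicator given by (5) with $B$ in place of $A$, keeping the same $m$.

Now let $\mathcal E_\kappa(e)=\mathcal E(e)-\kappa\|e\|_1$, where $\|e\|_1=\sum_\ell\int|e_\ell|\,d\gamma$. Then (7) holds for its minimisers, with $d_\ell-\kappa$ in place of $d_\ell$. Since $Q$ has a positive kernel,
$$\mathcal E(e\wedge\tilde e)+\mathcal E(e\vee\tilde e)\le\mathcal E(e)+\mathcal E(\tilde e).$$
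Suppose that $e$ minimises $\mathcal E_\kappa$ for $A$, and that $\tilde e$ minimises $\mathcal E_{\tilde\kappa}$ for $B\supseteq A$, where $\tilde\kappa>\kappa\ge0$. Using $e\wedge\tilde e$ and $e\vee\tilde e$ as competitors gives $(\tilde\kappa-\kappa)\|(e-\tilde e)^+\|_1\le0$. Hence $e\le\tilde e$. In particular, minimisers of $\mathcal E_\kappa$ decrease to the largest minimiser of $\mathcal E$ as $\kappa\downarrow0$.

For (c), let $\tilde e$ minimise $\mathcal E_\kappa$ for $B$, with $\kappa>0$. We claim that
$$e^A\le\tilde e(\cdot+ah)\quad\text{almost everywhere, for each }a\in[0,1].\tag{8}$$
We have just proved this for $a=0$. Suppose it holds for $a\le a_*$. For those $a$ and all $z$,
$$Q\tilde e(z+ah)=\mathbb E\,\tilde e(z'+ah\cos\delta)\ge Qe^A(z).$$
The function $Q\tilde e$ is Lipschitz. So there is $b>0$, independent of $a_*$, such that
$$\tilde d_\ell(z+ah)-\kappa<d_\ell^A(z)\quad\text{for all }\ell,\ z\text{ and }a\le\min(1,a_*+b).$$
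The same strict inequality then holds between the corresponding functions $m_\ell$. Induction outwards from layer $0$ gives $E^A+ah\subseteq\tilde E^\circ$, and (7) extends (8) to these $a$. Finitely many steps prove (8).

Letting $\kappa\downarrow0$ gives $Qe^B(z+h)\ge Qe^A(z)$, which implies (c). ∎

The comparison above also shows that $e^A$ is monotone in $A$ and continuous along decreasing sequences of families. This gives the joint measurability used below.

For a closed set $R\subseteq\mathbb R^2$, put
$$f_\ell^R(z)=\min_{(s,t)\in R\cap S_\ell}g(\Pi_{s,t}z),\qquad A^R(\epsilon)=\big(\{f_\ell^R\le\epsilon\}\big)_\ell,$$
with $\min\emptyset=\infty$. Layers with $R\cap S_\ell=\emptyset$ contribute nothing to the sums below. Define
$$C_R(\epsilon)=\mathcal C(A^R(\epsilon)),\qquad\mu_\ell^R(z)=\Big(m_\ell^{A^R(\epsilon)}(z)\Big)^+\ \text{ at }\epsilon=f_\ell^R(z).$$

By Assumption 3(a), the Lipschitz function $f_\ell^R$ has non-zero gradient wherever it is differentiable with value in $J$. Its level sets at levels in $J$ are therefore null.

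Call an increasing collection $R(\tau)$, $0\le\tau\le\tau_1$, a *sweep* if each $f_\ell^{R(\tau)}(z)$ is either $|z|$-Lipschitz in $\tau$ or identically infinite. From now on, expectations of functions of $z$ are taken under $\gamma$.

**Lemma S2.** *For every $R$,*
$$-\int\zeta'C_R\,d\epsilon=\sum_\ell\mathbb E\big[\zeta(f_\ell^R)\,\mu_\ell^R\big].\tag{9}$$
*For every sweep,*
$$\int\zeta\,\big(C_{R(\tau_1)}-C_{R(0)}\big)\,d\epsilon=\sum_\ell\int_0^{\tau_1}\mathbb E\Big[\zeta\big(f_\ell^{R(\tau)}\big)\,\mu_\ell^{R(\tau)}\,\big|\partial_\tau f_\ell^{R(\tau)}\big|\Big]\,d\tau.\tag{10}$$

*Proof.* Consider increasing families $A_\ell(x)=\{\sigma_\ell\le x\}$, where each $\sigma_\ell$ has no atoms in $(a,b]$. For $x<y$, apply Lemma S1(b) in both directions. It places $\mathcal C(A(y))-\mathcal C(A(x))$ between the values of
$$\sum_\ell\mathbb E\big[(m_\ell^{A(v)})^+;\ x<\sigma_\ell\le y\big]$$
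at $v=y$ and at $v=x$.

The monotone map $v\mapsto e^{A(v)}$ is $L^1$-continuous outside a countable set. Outside that set, $m^{A(v)}(z)$ is continuous in $v$ for every $z$. Summing over a partition and refining it gives
$$\mathcal C(A(b))-\mathcal C(A(a))=\sum_\ell\mathbb E\big[(m_\ell^{A(\sigma_\ell)})^+;\ a<\sigma_\ell\le b\big].$$

Taking $\sigma_\ell=f_\ell^R$ gives (9). For (10), fix $\epsilon\in J$ and let $\sigma_\ell$ be the first $\tau$ at which $f_\ell^{R(\tau)}\le\epsilon$. This has no atoms in $(0,\tau_1]$, because level sets are null. Multiply by $\zeta(\epsilon)$ and integrate. For each fixed $z$, substitute $\epsilon=f_\ell^{R(\tau)}(z)$. ∎

### S3 Small Steps

For a $C^2$ function $G$ with non-zero gradient, let $\mathbf n=\nabla G/|\nabla G|$ and $H_G(z)=\operatorname{div}\mathbf n-\langle z,\mathbf n\rangle$. Thus $H_g=H$. Put
$$\beta_\delta^G(z)=\delta^{-1}\big(1-2\,\mathbb P[G(z')\le G(z)]\big).$$

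**Lemma S3.** *As $\delta\downarrow0$:*

*(a) $\beta_\delta^G\to c_0H_G$, locally uniformly in $z$ and uniformly over locally $C^2$-compact sets of such $G$.*

*(b) $|\beta_\delta^g(z)|\le C(1+\Lambda(z))(1+|z|^2)$ on $U$, with $C$ independent of $\delta$.*

*(c) $\delta^{-1}\int\zeta(\epsilon)\,\mathbb P[g(z)\le\epsilon<g(z')]\,d\epsilon\to c_0\int\zeta\Psi'$, where $z\sim\gamma$.*

*In addition,*
$$\mathbb E\,\zeta(g)=\int\zeta\Psi',\qquad\mathbb E[\zeta(g)H]=\int\zeta\Psi''.\tag{11}$$

*Proof.* The probability that $z'$ leaves a fixed ball about $z$ is $o(\delta)$. In a small ball, the level surface through $z$ is a $C^2$ graph over its tangent plane, with second fundamental form $\mathrm{II}$. Split $\eta$ into its normal part $\eta_1$ and tangential part $\eta_\perp$. The event $G(z')\le G(z)$ becomes
$$\eta_1\le-\tfrac\delta2\big(\mathrm{II}(\eta_\perp,\eta_\perp)-\langle z,\mathbf n\rangle\big)+\text{remainder},$$
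where the remainder depends only on $\eta_\perp$ and has absolute mean $o(\delta)$. Integrating over $\eta_1$ and then $\eta_\perp$ proves (a).

By Assumption 3(b), $g(z')-g(z)$ has the sign of $\eta_1$ unless $|\eta_1|\le a(1+|\eta|^2)$, where $a=C\delta(1+\Lambda)(1+|z|^2)$. This event has probability $O(a)$, which proves (b).

Part (c) follows by dominated convergence, since $g$ is Lipschitz and $\mathbb E\eta_1^+=c_0$.

The first identity in (11) is immediate. For the second, $(z,z')$ is exchangeable when $z\sim\gamma$, so
$$\mathbb E[\zeta(g)\beta_\delta^g]=-\frac1{2\delta}\,\mathbb E\Big[\big(\zeta(g(z'))-\zeta(g(z))\big)\operatorname{sgn}\big(g(z')-g(z)\big)\Big]\longrightarrow-c_0\,\mathbb E\,\zeta'(g).$$
By (a) and (b), the left side tends to $c_0\,\mathbb E[\zeta(g)H]$. Now integrate by parts. ∎

### S4 An Inequality That Can Be Differentiated

Fix a segment $R$ parallel to the first axis, with an endpoint $(s,t)\in S_\ell$ at which $\psi_1$ is smooth. Write $\Pi=\Pi_{s,t}$ and $G=g\circ\Pi$. A dot denotes differentiation in $s$ in the direction leading out of $R$. Put
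$$v(z)=\big\langle\nabla g(\Pi z),\dot\Pi z\big\rangle^-,\qquad b_0=1,\qquad b_\ell(z)=c_0|I_\ell|\,H(\Pi z)\quad(\ell\ne0).$$

Let $\Omega$ be the set of $z$ such that $\Pi z\in U$, $v(z)>0$, and $g(\Pi_{s',t}z)>G(z)$ at every other point $(s',t)$ of $R\cap S_\ell$. This set is open: the sign of the derivative handles $s'$ near $s$, and compactness handles the rest. On $\Omega$ we have $f_\ell^R=G$.

Define
$$W_\delta(z)=\inf\big\{\epsilon\ge0:z\in E_\ell^{A^R(\epsilon)}\big\},$$
so that $0\le W_\delta\le G$. Lemma S1(c) gives the following implication.

> If $f_j^R(y+ah)\le f_j^R(y)+\lambda$ for all $j$, $y$ and $a\in[0,1]$, then $W_\delta(y+h)\le W_\delta(y)+\lambda$ for all $y$. $\qquad(12)$

In particular, $W_\delta$ is 1-Lipschitz. Every sequence $\delta\downarrow0$ therefore has a subsequence along which $W_\delta\to W$ locally uniformly. Work along such a subsequence, and let $K=\Omega\cap\{W=G\}$.

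**Lemma S4.** *Almost everywhere on $\Omega$, $\mu_\ell^R\to b_\ell1_K$.*

*Proof.* Suppose first that $W(z)<G(z)$. For small $\delta$, there is $\epsilon<G(z)$ at which $z\in E_\ell\setminus A_\ell$, and so $m_\ell(z)\le0$. Since $m_\ell$ decreases with $\epsilon$, we have $\mu_\ell^R(z)=0$. It remains to treat $K$.

*Step 1. For almost every $z\in K$, $G(y)-W(y)=o(|y-z|^2)$ as $y\to z$.*

On $\Pi^{-1}U$, the function $G$ is $C^2$ with unit gradient. Its local gradient flow is therefore $\Phi_\lambda(y)=y+\lambda\nabla G(y)$. Along this flow, $\nabla G$ is constant and $G$ grows at unit rate.

Since $W\le G$ and $W$ is 1-Lipschitz, the set $\{W=G\}$ meets each flow line of a flow box in an initial segment. By Fubini's theorem, the final endpoints of these segments form a null set. The maps $\Phi_\lambda$ are local diffeomorphisms. By the Lebesgue density theorem, for almost every $z\in K$ there is thus a small rational $\lambda>0$ such that $\Phi_\lambda(z)$ is a density point of $\{W=G\}$.

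For $y$ near such a $z$, we can choose $y^*=\Phi_\lambda(y)+\omega$ in $\{W=G\}$ with $|\omega|=o(|y-z|)$. Both $G(y^*)-G(y)$ and $|y^*-y|$ equal $\lambda+\langle\nabla G(y),\omega\rangle+O(|\omega|^2)$. Hence
$$W(y)\ge G(y^*)-|y^*-y|=G(y)-O(|\omega|^2).$$

*Step 2. For such $z$, $W_\delta=G$ on a fixed ball about $z$ for all small $\delta$.*

We have $H_G(z)=H(\Pi z)>0$. Choose $b>0$ so that, on a small closed ball $B\subset\Omega$ about $z$, all the functions
$$G_{y_0}(y)=G(y)-b|y-y_0|^2,\qquad y_0\in B,$$
have non-zero gradient and $H_{G_{y_0}}>0$. By Step 1, we may shrink the radius $\varrho$ of $B$ so that $G-W_\delta<b\varrho^2/8$ on $B$ for all small $\delta$.

Suppose that $W_\delta(y_0)<G(y_0)$ for some $y_0$ with $|y_0-z|\le\varrho/2$. Then $W_\delta-G_{y_0}$ has a negative minimum over $B$, at a point $y_1$. This point satisfies $|y_1-y_0|<\varrho/\sqrt8$, so it is at distance more than $\varrho/10$ from $\partial B$. Also $W_\delta(y_1)<G(y_1)$.

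Take $\epsilon$ slightly above $W_\delta(y_1)$. Then $y_1\in E_\ell\setminus A_\ell$, so $m_\ell(y_1)\le0$. On the other hand, $e_\ell\le1_{\{W_\delta\le\epsilon\}}$, and the choice of $y_1$ gives
$$B\cap\{W_\delta\le\epsilon\}\subseteq\big\{G_{y_0}\le G_{y_0}(y_1)+\epsilon-W_\delta(y_1)\big\}.$$
By Lemma S3(a), $Qe_\ell(y_1)<1/2$, provided that $\delta$ is small (uniformly in $y_0$) and $\epsilon$ is close enough to $W_\delta(y_1)$. Every descendant $j$ of $\ell$ has $e_j\le e_\ell$, and so $d_j(y_1)\ge0$. It follows that $m_\ell(y_1)=d_\ell(y_1)>0$, a contradiction.

*Step 3. The limit.*

At level $\epsilon=G(z)$, Step 2 gives $e_\ell=1_{\{G\le\epsilon\}}$ on a fixed ball about $z$. By Lemma S3(a),
$$1-2Qe_\ell(z)=c_0\delta H(\Pi z)+o(\delta)>0.$$
As in Step 2, $m_\ell(z)=d_\ell(z)$. This equals $1$ if $\ell=0$. Otherwise it tends to $b_\ell(z)$, since $n_\ell\delta\to|I_\ell|$. ∎

**Lemma S5.** *For both $\zeta=\varphi$ and $\zeta=-\varphi'$,*
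$$\limsup_{\delta\downarrow0}\,\mathbb E\big[\zeta(G)\,\mu_\ell^R\,v\,1_\Omega\big]\le c_0\,\mathbb E[\zeta(G)\,b_\ell].$$
*The expectations on the left are bounded uniformly in $s$ and $\delta$.*

*Proof.* By (3), $\dot\Pi z$ is standard Gaussian and independent of $\Pi z$. Hence $\mathbb E[v\mid\Pi z]=c_0$ when $\Pi z\in U$.

Since $e_\ell\ge1_{\{G\le\epsilon\}}$, on $\Omega$ we have
$$\mu_0^R\le1,\qquad\mu_\ell^R(z)\le n_\ell\delta\,\beta_\delta^g(\Pi z)^+\quad(\ell\ne0).\tag{13}$$
Lemma S3(b) now supplies the uniform bound and justifies dominated convergence. Along the subsequence of Lemma S4, the expectation on the left tends to
$$c_0\,\mathbb E[\zeta(G)b_\ell]-\mathbb E[\zeta(G)\,b_\ell\,v\,1_{K^c}].$$
We must show that the last expectation is non-negative. This is clear for $\zeta=\varphi$.

For $\zeta=-\varphi'$, put $h=\Pi^\top V(\Pi z)$ and consider the injective map $z\mapsto z+\lambda h$. It raises $G$ by $\lambda$. It preserves $v$, by Assumption 4(a) and because $\dot\Pi\Pi^\top=0$.

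By (3), each $\Pi_{s',t}h$ is a multiple of $V(\Pi z)$ with coefficient in $[-1,1]$. By Assumption 4(b), translation by $\lambda h$ therefore raises each $g\circ\Pi_{s',t}$ by at most $\lambda$, at every point of $\mathbb R^N$. By (12), it raises $W$ by at most $\lambda$. Hence $z+\lambda h\in K$ implies $z\in K$, so the map sends $K^c$ into $K^c$.

By Assumption 4(c), the product of $b_\ell$, the Gaussian density and the Jacobian does not decrease under the map. For small $\lambda>0$, a change of variables gives
$$\mathbb E\big[\varphi(G-\lambda)\,b_\ell\,v\,1_{K^c}\big]\ge\mathbb E\big[\varphi(G)\,b_\ell\,v\,1_{K^c}\big].$$
Subtract, divide by $\lambda$ and let $\lambda\downarrow0$. ∎

### S5 Proof of Theorem 2.1

**The first coordinate.** Fix $t$ in the range of the second coordinate, and let $L_t=\mathbb R\times\{t\}$. Let the section $S\cap\{s_2=t\}$ have area $a_t$, width $w_t$ in the first coordinate and height $h_t$ in the third. We claim that, for $\zeta=\varphi$ and $\zeta=-\varphi'$,
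$$\limsup_{\delta\downarrow0}\int\zeta\,C_{L_t}\le\int\zeta\,B_t,\qquad B_t=\Psi+c_0(h_t+w_t)\Psi'+c_0^2a_t\Psi''.\tag{14}$$

Start with the single point $R=\{(0,t)\}$. For both choices of $\zeta$,
$$\limsup_{\delta\downarrow0}\int\zeta\,C_R\le\int\zeta\,(\Psi+c_0h_t\Psi').$$
For $\zeta=\varphi$, this follows from $\mathcal C(A)\le\mathcal E(1_A)$ and Lemma S3(c). For $\zeta=-\varphi'$, use (9) and the bound (13), which here holds throughout $\Pi^{-1}U$. Then apply Lemma S3(a), (b) and (11).

Now sweep from this point along $L_t$, first in the positive direction and then in the negative direction. This is a sweep in the sense of Lemma S2, because each non-empty $L_t\cap S_\ell$ is a segment containing $(0,t)$.

While the moving endpoint lies in $S_\ell$, we have $|\partial_\tau f_\ell|=v1_\Omega$ almost everywhere on $\{f_\ell\in J\}$. Indeed, a running minimum has negative derivative only at a strict record, and its derivative there is that of the underlying path. Once the endpoint leaves $S_\ell$, the derivative is zero.

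By (10), Lemma S5, Fatou's lemma and (11), the sweep adds at most
$$\int\zeta\,\big(c_0w_t\Psi'+c_0^2a_t\Psi''\big)$$
in the limit. The first term comes from layer $0$, and the second from the other layers. This proves (14).

**The second coordinate.** Sweep from $L_0$ through all the lines $L_t$, first in the positive direction and then in the negative direction. This is a sweep because the sections of each $S_\ell$ shrink as $t$ moves away from $0$.

Let $R$ be the swept strip and $L_t$ its moving edge. At almost every point where $\partial_\tau f_\ell^R\ne0$, the functions $f_\ell^R$ and $f_\ell^{L_t}$ have the same value and the same derivative. There $\mu_\ell^R\le\mu_\ell^{L_t}$, by Lemma S1(c) with $h=0$.

Each $f_j^{L_t}$ is a 1-Lipschitz function of $z_t=z(\,\cdot\otimes\psi_2(t))$. This function does not change with $t$, except at finitely many values. The weight $\mu_\ell^{L_t}$ also depends only on $z_t$. To see this, apply Lemma S1(c) with $A=B$ to the translations $\pm h$ that leave $z_t$ unchanged.

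The derivative of $z_t$ is standard Gaussian and independent of $z_t$. Hence
$$\mathbb E\big[(\partial_\tau f_\ell^{L_t})^-\mid z_t\big]\le c_0.$$
Combining (10) and (9), we obtain
$$\int\varphi\,C_{S_0}\le\int\varphi\,C_{L_0}+c_0\int\Big(-\int\varphi'\,C_{L_t}\,d\epsilon\Big)\,dt.$$

The capacity is rotation invariant, so only finitely many distinct functions $C_{L_t}$ occur. By (14) and the remark after Assumption 2,
$$\limsup_{\delta\downarrow0}\int\varphi\,C_{S_0}\le\int\varphi\,\Big(B_0+c_0\int B_t'\,dt\Big)=\int\varphi\sum_{j=0}^3c_0^{\,j}\mathcal L_j(S)\Psi^{(j)}.\tag{15}$$

**Passage to the continuum.** By (4) and Lemma S1(a), $C_{S_0}(\epsilon)$ bounds the probability that $g(Z)\le\epsilon$ at some point of $S$ on the three-dimensional grid. The right side of (15) does not depend on the grids.

Let $\delta\downarrow0$, and then refine the first two grids. By continuity of the paths and Fatou's lemma, the right side of (15) bounds
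$$\int\varphi(\epsilon)\,\mathbb P\Big[\min_Sg(Z)<\epsilon\Big]\,d\epsilon.$$
Finally, let $\varphi$ be a probability density concentrating just to the right of a given $\epsilon\in J$. ∎

### S6 Proofs of Theorems 2.2 and 2.3 and Corollary 2.1

In this section, a dot denotes differentiation along $z_\lambda$, and $\Theta=\dot\theta/\theta$. Assumption 4(c) follows from
$$H>0,\qquad\Theta\ge0,\qquad\Theta H\ge-\dot H.\tag{16}$$

In each case, Assumption 3(b) follows from
$$0\le|x+y|-|x|-\frac{\langle x,y\rangle}{|x|}\le\frac{|y|^2}{2|x|},$$
and from the same inequality for the distance to a convex set. One may take $\Lambda$ to be a constant times the sum of $1/g$ and the reciprocals of the norms appearing in the definition of $g$. These have the required integrability, since $\nu\ge3$.

**Gaussian conjunctions.** We may assume that $D$ is non-empty. Take $g=\operatorname{dist}(\cdot,D)$, $V=\nabla g$ and $\epsilon_0=\min_iu_i-1$. Partition the exterior of $D$ according to the face containing the nearest point. Let $U$ consist of the interiors of these cells within $\{g\in J\}$. Assumptions 3, 4(a) and 4(b) are standard properties of the distance to a polyhedron, and $\Psi$ is smooth up to $\epsilon=0$.

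On the cell of a face of codimension $j$,
$$H=H_0+\frac{j-1}g,\qquad\Theta=\Theta_0+\frac{j-1}g,\qquad-\dot H=1+\frac{j-1}{g^2},\tag{17}$$
where $H_0=\Theta_0=-\langle z,\nabla g\rangle$. Since $(j-1)^2\ge j-1$, condition (16) holds whenever $H_0,\Theta_0>0$ and $H_0\Theta_0\ge1$.

Here $-\nabla g=\sum_i\alpha_ia_i$, where the $\alpha_i\ge0$ are supported on the active constraints. The triangle inequality gives $\sum_i\alpha_i\ge1$. Thus $H_0=\sum_i\alpha_iu_i-g>1$. Letting $\epsilon\downarrow0$ in Theorem 2.1 proves Theorem 2.3(a).

**$t$ fields and their conjunctions.** Define $\vartheta\in(0,\pi/2)$ by $\cot\vartheta=u/\sqrt\nu$, and put
$$\xi_i=X_i\sin\vartheta-|Y_i|\cos\vartheta.$$
Then $D=\{\min_i\xi_i>0\}$. For $\epsilon_0>0$, take
$$g=\Big(\sum_i\big((\epsilon_0-\xi_i)^+\big)^2\Big)^{1/2},\qquad w_i=\frac{(\epsilon_0-\xi_i)^+}g.$$
Let $U$ be the part of $\{g\in J\}$ where all $Y_i\ne0$ and all $\xi_i\ne\epsilon_0$. The gradients $\nabla\xi_i$ are orthonormal there, so $|\nabla g|=1$.

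Let $V$ decrease $X_i$ at rate $w_i/\sin\vartheta$ and leave every $Y_i$ fixed. Translation by $aV$ shifts $\xi$ by $-aw$ at every point. This gives Assumptions 4(a) and 4(b), and the direction of descent required in Assumption 3(a).

If $j$ of the $w_i$ are positive, then (17) holds with
$$H_0=\sum_iw_i\Big(\xi_i+\frac{(\nu-1)\cos\vartheta}{|Y_i|}\Big),\qquad\Theta_0=\sum_i\frac{w_iX_i}{\sin\vartheta}.$$
On $U$ all $\xi_i>0$, so $X_i>|Y_i|\cot\vartheta$. By the Cauchy–Schwarz inequality and $\sum_iw_i\ge1$,
$$H_0\Theta_0\ge(\nu-1)\cot^2\vartheta\,\Big(\sum_i\frac{w_i}{|Y_i|}\Big)\Big(\sum_iw_i|Y_i|\Big)\ge\frac{\nu-1}\nu u^2>1.$$
So Theorem 2.1 applies.

The $\xi_i$ are independent and have a smooth density. Thus $\Psi$ is jointly smooth in $\epsilon,\epsilon_0\ge0$, and we may let $\epsilon\downarrow0$ and then $\epsilon_0\downarrow0$.

At $\epsilon_0=0$, the set $\{g\le\epsilon\}$ differs from the $\epsilon$-neighbourhood of $D$ only where some $|(X_i,Y_i)|\le\epsilon/\sin\vartheta$. This region has measure $O(\epsilon^{\nu+1})=o(\epsilon^3)$. The limiting bound is therefore $\mathrm{EC}(S,D)$. This proves Theorem 2.3(b) and, with $M=1$, the $t$ case of Theorem 2.2.

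**$F$ fields.** Write $x=|X|$, $y=|Y|$ and $\kappa=\cot\vartheta=\sqrt{qu/\nu}$. Put
$$\xi=x\sin\vartheta-y\cos\vartheta,\qquad g=(\epsilon_0-\xi)^+,\qquad U=\{0<\xi<\epsilon_0,\ y>0\}.$$
We have
$$P_{q,\nu}\Big(\frac q{\nu-1}\Big)=(q-1)\Big(q-2-q\,\frac{\nu+1}{\nu-1}\Big)\le0,$$
so $u>u_*$ implies $(\nu-1)\kappa^2>q$. Consequently, the three numbers
$$a=(\nu-1)\kappa-\frac{q-1}\kappa,\qquad\alpha=\sin\vartheta+\frac{\cos\vartheta}a,\qquad\beta=\cos\vartheta-\frac{\sin\vartheta}a$$
are positive, and $\alpha\sin\vartheta+\beta\cos\vartheta=1$.

The field $V=(-\alpha X/x,\ \beta Y/y)$ therefore satisfies Assumptions 4(a) and 4(b). Along its lines, $\theta\propto x^{q-1}y^{\nu-1}e^{-(x^2+y^2)/2}$, and
$$\begin{aligned}
H&=\sin\vartheta\,\Big(x-\frac{q-1}x\Big)+\cos\vartheta\,\Big(\frac{\nu-1}y-y\Big),\\
\Theta&=\alpha\Big(x-\frac{q-1}x\Big)+\beta\Big(\frac{\nu-1}y-y\Big),\\
-\dot H&=\alpha\sin\vartheta\,\Big(1+\frac{q-1}{x^2}\Big)+\beta\cos\vartheta\,\Big(1+\frac{\nu-1}{y^2}\Big).
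\end{aligned}$$
For fixed $y$, increasing $x$ increases $H$ and $\Theta$, and does not increase $-\dot H$. It thus suffices to check (16) on $\xi=0$, where $(x,y)=\varrho(\cos\vartheta,\sin\vartheta)$. There,
$$H=\frac a\varrho,\qquad\Theta H=1+\frac{a^2-(q+\nu-2)}{\varrho^2},\qquad-\dot H=1+\frac{(\nu-1)\kappa^2+(q-1)\kappa^{-2}-1}{\varrho^2}.$$
Hence
$$\Theta H+\dot H=\frac{P_{q,\nu}(\kappa^2)}{\kappa^2\varrho^2}>0.$$
Since $H>0$ and $-\dot H>0$, this proves (16).

The characteristic function of $\xi$ is $O(|\omega|^{-q-\nu})$, and $q+\nu\ge4$. Its distribution function is therefore $C^3$. Also $\operatorname{dist}(z,D)=\xi^-$ for $D=\{\xi>0\}$. Letting $\epsilon\downarrow0$ and then $\epsilon_0\downarrow0$ in Theorem 2.1 gives the result.

**$\chi^2$ fields.** With $x=|z|$, take $g=(\sqrt u-x)^+$, $V=-z/x$ and $\epsilon_0=\sqrt u-\sqrt{u_*}$. Then $\Theta=H=x-(k-1)/x$, which is positive because $u_*\ge k-1$. Moreover,
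$$\Theta H+\dot H=\frac{x^4-(2k-1)x^2+(k-1)(k-2)}{x^2}>0.$$
Let $\epsilon\downarrow0$ in Theorem 2.1.

**Sharpness.** In each case $u_*$ is a simple zero of $\rho_3$, and $\rho_3<0$ just below it. At such a level, the right side of (1) is negative for a sufficiently large cube. This completes the proof of Theorem 2.2. ∎

**Proof of Corollary 2.1.** We use the following case of the inequality of Gordon (1985). Let $(\tilde N_{sw})$ and $(N_{sw})$ be finite centred Gaussian arrays with equal covariances within each row $s$. Suppose that $\mathbb E\tilde N_{sw}\tilde N_{s'w'}\ge\mathbb EN_{sw}N_{s'w'}$ whenever $s\ne s'$. Then, for any constants $u_w$, $\max_s\min_w(\tilde N_{sw}-u_w)$ is stochastically smaller than $\max_s\min_w(N_{sw}-u_w)$. By continuity, this extends to compact index sets.

Apply it to $\langle w,Z(s)\rangle$ under the two covariances. Its hypothesis holds if all $\langle w,w'\rangle\ge0$. In case (a), $w$ ranges over the $a_i$. In case (b), $w$ ranges over the vectors $(\sin\vartheta,-\omega\cos\vartheta)$ with $|\omega|=1$, placed in any one of the $M$ blocks. Their inner products are non-negative when $\cot\vartheta\le1$, that is, when $u^2\le\nu$. ∎
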